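# THE FAR FIELD OF SOLUTIONS OF THE KPI EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kadomtsev–Petviashvili I (KPI) equation is studied for real Schwartz initial data of arbitrary size, with no constraint and no spectral assumption. At every time $t\neq0$ the behaviour of the solution at large distances is described to all orders. The solution decays rapidly outside the parabola $y^2=12tx$, and it has complete asymptotic expansions along the parabola and inside it. The first three terms of the tail are computed. The first is the $|x|^{-3/2}$ term of Boiti, Pempinelli and Pogrebkov. The second differs from the linear one by a multiple of the squared $L^2$ norm. The third is a purely nonlinear term of order $|x|^{-3}$, present exactly when the data violate the zero-mass constraint.

## 1. Introduction

This article concerns the Cauchy problem
$$(u_t-6uu_x+u_{xxx})_x=3u_{yy},\qquad u(0,x,y)=u_0(x,y),\tag{1.1}$$
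with $u_0$ real and in the Schwartz space $\mathcal S$.

Boiti, Pempinelli and Pogrebkov [1] found that the solution immediately acquires a tail of order $|x|^{-3/2}$. For the linearized equation they also gave the next term. Their nonlinear analysis uses the spectral transform and supposes that the integral equations of the direct and inverse problems are uniquely solvable.

A rigorous spectral theory for small unconstrained data was given by Fokas and Sung [2]. For data of any size, Molinet, Saut and Tzvetkov [3] proved that $\int u\,dx=0$ at $t\ne0$ as an improper integral, without a rate of decay. Klein, Sparber and Markowich [4] described the tails through the linear Green function. Global existence for large Schwartz data follows from a theorem of Guo and Molinet [5]. To our knowledge the tail formula has not been proved for large data, and no nonlinear correction to it has been published.

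Because of the symmetry $(t,x)\to(-t,-x)$ we take $t\geq0$. With $a_\pm=\max(\pm a,0)$ and $\langle a\rangle=(1+a^2)^{1/2}$, put
$$Q=12tx-y^2,\qquad \rho=\sqrt{12tx_+},\qquad \sigma=\rho-|y|,\qquad d=\sigma_-+\sqrt{x_-}.$$
Thus $d$ measures how far a point lies outside the parabola. The data enter through
$$\mu(y)=\int u_0\,dx,\qquad M=\iint u_0^2\,dx\,dy,\qquad \mathcal E=\frac1{2\pi}\int|\eta|\,|\hat\mu(\eta)|^2d\eta,$$
where $\hat\mu(\eta)=\int e^{-iy\eta}\mu\,dy$. Note that $\mathcal E=0$ if and only if the zero-mass constraint $\mu\equiv0$ holds.

**Theorem.** *For every real $u_0\in\mathcal S$, problem (1.1) has a unique solution in $C([0,\infty);H^\infty(\mathbb R^2))$. It has the following properties, locally uniformly in $t>0$.*

1. *Outside the parabola it decays rapidly: $\partial_x^i\partial_y^ku=O(\langle d\rangle^{-m})$ for all $i,k,m$.*

2. *Along the parabola, for bounded $\sigma$ and $x\to+\infty$,*
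$$u(t,x,\pm(\rho-\sigma))\sim\sum_{j\ge3}\rho^{-j/2}F_j^\pm,\qquad F_3^\pm=\frac{3\sqrt2\,t}{\pi}\,\frac{d}{d\sigma}\int_0^\infty\frac{\mu(\pm(z-\sigma))}{\sqrt z}\,dz.\tag{1.2}$$
*Each $F_j^\pm$ is a polynomial in $\ln\rho$ with coefficients smooth in $(t,\sigma)$.*

3. *Inside the parabola, as $\lambda\to\infty$,*
$$u(t,\lambda^2x,\lambda y)\sim\sum_{j\ge6}\lambda^{-j/2}V_j\tag{1.3}$$
*in $C^\infty(\{t>0,\ Q>0\})$. Each $V_j$ is a polynomial in $\ln\lambda$ with coefficients smooth in $(t,x,y)$.*

4. *For bounded $y$ and $x\to+\infty$ there is a complete expansion $u\sim\sum_{j\geq6}x^{-j/4}P_j$, with each $P_j$ a polynomial in $y$ and $\ln x$. For every $\epsilon>0$ it begins*
$$\begin{aligned}u(t,x,y)={}&-\frac{\iint u_0}{4\pi\sqrt{3t}\;x^{3/2}}+\frac{72t^2M-\iint[12tx'+(y-y')^2]\,u_0(x',y')\,dx'dy'}{32\pi t\sqrt{3t}\;x^{5/2}}\\&-\frac{3t\,\mathcal E}{\pi x^3}+O(x^{-7/2+\epsilon}).\end{aligned}\tag{1.4}$$

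Deleting the terms with $M$ and $\mathcal E$ from (1.4) leaves the linear formula of [1]. For every $u_0\neq0$, therefore, the linear and nonlinear tails already differ at second order. The term with $\mathcal E$ is produced by the square of the front (1.2), which acts as a source spread along the parabola.

The proof does not use integrability. We regard $\Box=\partial_t\partial_x-3\partial_y^2$ as a wave operator, as is noted in [4], and write (1.1) as
$$\Box u=\partial_x^2f,\qquad f=3u^2-u_{xx}.\tag{1.5}$$
Two known ideas are used. One is Klainerman's vector field method [6], applied to the large-time behaviour of KP equations in [7, 8]. The other is Melrose's test for asymptotic expansions by polynomials in scaling fields, applied to wave equations in [9, 10].

Section 2 treats the linear equation. Section 3 proves the Theorem. Section 4 contains some remarks, and three elementary lemmas are collected in the Appendix.

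## 2. The Linearized Equation

Fix $T>0$ and let $0\le t\le T$. Constants in $\lesssim$ may depend on $T$, the data and the indices, but not on $(t,x,y)$. Put
$$\mathcal B=L^\infty([0,T];L^2(\mathbb R^2)),\qquad R=(1+|x|+y^2)^{1/2}.$$

### 2.1 Propagator and symmetries

Let $S(t)$ be the unitary Fourier multiplier $e^{3it\eta^2/\xi}$, and let $Dg=\int_0^tS(t-s)g(s)\,ds$. For solutions continuous in $H^\infty$, equation (1.5) is equivalent to
$$u=Su_0+\partial_xDf.\tag{2.1}$$
By [1, §2.1], $S(t)$ is convolution with $\partial_xG$, where $G=\pi^{-1}Q_+^{-1/2}$. The Fourier transform of $G$ in $y$ is $\vartheta(x)J_0(\rho\eta)$, with $\vartheta$ the Heaviside function.

Write $A=x\partial_x$, $B=t\partial_t$, $Y=y\partial_y$, and
$$K=B-A,\qquad Z=2A+Y,\qquad L=y\partial_x+6t\partial_y.$$
The fields $K,Z,L,\partial_x,\partial_y$ span a Lie algebra, and $\Gamma^\alpha$ denotes any product of them. Their flows preserve the plane $t=0$ and change $\Box$ and $\partial_x$ only by constant factors. Consequently
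$$\begin{gathered}KSg=-SAg,\qquad ZSg=SZg,\qquad LSg=S(yg_x),\\ KD=D(K+1),\qquad ZD=DZ,\qquad LD=DL,\\ K\partial_x=\partial_x(K+1),\qquad Z\partial_x=\partial_x(Z-2),\qquad L\partial_x=\partial_xL.\end{gathered}\tag{2.2}$$

**Proposition 2.1.** *Let $m\ge0$.*

*i) For $s\le t$, $\ \|\langle d(t)\rangle^mS(t-s)g\|_2\lesssim\|\langle d(s)\rangle^mg\|_2$.*

*ii) If $\langle d\rangle^m\Gamma^\alpha g\in\mathcal B$ for all $\alpha$, then $\langle d\rangle^mg$ and $\langle x\rangle^{1/2}g$ are bounded, and $R\langle d\rangle^mg_x\in\mathcal B$.*

*Proof.* i) The weight $d$ is comparable to $\tilde d=\big(|y|-\rho+\sqrt{12(2T-t)x_-}\big)_+$. For $s\le t$ and $x'\le x$, the Cauchy–Schwarz inequality gives
$$\sqrt{(t-s)(x-x')}\le\Big(\sqrt{tx_+}-\sqrt{sx'_+}\Big)+\Big(\sqrt{(2T-s)x'_-}-\sqrt{(2T-t)x_-}\Big).$$
Hence $\tilde d(t,x,y)\le\tilde d(s,x',y')$ on the support of $G(t-s,x-x',y-y')$. By unitarity, the $L^2$ norm of $S(t-s)g$ on $\{\tilde d(t)>r\}$ is at most that of $g$ on $\{\tilde d(s)>r\}$. Integration in $r$ proves i).

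ii) The weight $d$ changes by $O(1)$ when $y$ changes by $O(1)$ and $x$ by $O(\langle x\rangle^{1/2})$. The first bound thus follows from the Sobolev inequality.

Next,
$$\partial_x\Big(x\int g^2dy\Big)=\int\big(\tfrac32g^2+g\,Zg\big)dy,$$
so $|x|\int g^2dy$ is bounded. The same holds for $g_y$, and the second bound follows.

Finally, $yg_x=Lg-6tg_y$ and $2xg_{xx}=Zg_x-(L-6t\partial_y)g_y$ belong to $\langle d\rangle^{-m}\mathcal B$. On $x$-intervals of length $\ell\sim\langle x\rangle^{1/2}$ we have $\ell\|g_x\|_2\lesssim\|g\|_2+\ell^2\|g_{xx}\|_2$. Summing over such intervals gives the last assertion. ∎

### 2.2 The linear front

Put $U=0$ for $x\le0$. For $x>0$ put
$$U=\partial_xG*_y\mu=\frac{6t}{\pi}\int_{-1}^1\mu''(y-\rho z)\sqrt{1-z^2}\,dz.$$

**Proposition 2.2.** *For $x>0$:*

*i) $|\partial_x^jU|\lesssim\langle x\rangle^{-3/4-j/2}\langle\sigma\rangle^{-3/2}\langle d\rangle^{-m}$ for $j=0,1$ and all $m$;*

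*ii) $U(t,x,\pm(\rho-\sigma))=\rho^{-3/2}F_3^\pm+O(\rho^{-5/2})$ for bounded $\sigma$ and large $\rho$;*

*iii) $\displaystyle\int U^2dy=\frac{\sqrt{3t}\,\mathcal E}{2\pi x^{3/2}}+O(x^{-2})$.*

*Proof.* For $\rho\le1$ the integral formula gives $|\partial_x^jU|\lesssim t^{j+1}\langle y\rangle^{-m}$.

For $\rho\ge1$, the function $\partial_x^jU$ is the convolution of $\mu$ with the finite-part distribution $c_jt^{j+1}(\rho^2-y^2)_+^{-j-3/2}$, where $c_0=-6/\pi$. A partition of unity splits this distribution into two terms
$$t^{j+1}\rho^{-j-3/2}z_+^{-j-3/2}a(z/\rho),\qquad z=\rho\mp y.$$
Here $a$ is smooth, vanishes beyond $3/2$, and $a(0)=2^{-j-3/2}c_j$. Treating $z\lesssim1$ and $z\gtrsim1$ separately gives
$$|\partial_x^jU|\lesssim t^{j+1}\rho^{-j-3/2}\langle\sigma\rangle^{-3/2}\langle d\rangle^{-m}.$$
Since $t\lesssim\min(1,\langle\rho\rangle^2/\langle x\rangle)$, this proves i). Replacing $a$ by $a(0)$ and using $z_+^{-3/2}=-2\partial_zz_+^{-1/2}$ proves ii).

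For iii), Plancherel's formula gives
$$\int U^2dy=\frac{36t^2}{2\pi\rho^2}\int\eta^2J_1(\rho\eta)^2|\hat\mu|^2d\eta.$$
Insert $\pi zJ_1(z)^2=1-\sin2z+O(1/z)$, valid for $z>0$, and integrate the oscillating term once by parts. The result is $36t^2\mathcal E/(\pi\rho^3)+O(t^2\rho^{-4})$, which is iii). ∎

### 2.3 Two special sources

We shall need the response to the point source $\delta=\delta(x)\delta(y)$ and to the following source on the parabola:
$$\langle\nu(t),\psi\rangle=\frac{3t\mathcal E}{\pi}\,{\rm p.v.}\!\int\frac{\psi(y^2/12t,\,y)-\psi(0,0)}{y^2}\,dy.\tag{2.3}$$
The Fourier transform of $\nu$ is $O(1+|\xi|+|\eta|)$ uniformly in $t$, so $D\nu$ is defined.

**Proposition 2.3.** *One has*
$$D\delta=\partial_x\frac{Q_+^{1/2}}{6\pi x},\qquad D\nu=\partial_xW,\qquad W=\frac{\mathcal E}{12\pi}\,\frac{y^2-6tx}{x^2}\,\vartheta(Q).$$

*Proof.* The first formula results from integrating $G$ in time.

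For the second, take the Laplace transform in $x$, with parameter $p>0$, and put $a=py^2/12t$. Then
$$\tilde\nu=\frac{3t\mathcal E}{\pi}e^{-a}y^{-2},\qquad\tilde W=\frac{t\mathcal E}{2\pi}\Phi(a),\qquad\Phi(a)=2e^{-a}-(2a+1)\int_a^\infty\frac{e^{-z}}z\,dz,$$
where $y^{-2}=-\partial_y^2\ln|y|$. Differentiation gives $\Phi-(a+\frac12)\Phi'-a\Phi''=e^{-a}/2a$. This says that
$$(p\partial_t-3\partial_y^2)\tilde W=\tilde\nu$$
for $y\ne0$. The equation also holds across $y=0$, because $\tilde W-\pi^{-1}t\mathcal E\ln|y|$ is $C^1$ in $y$.

Moreover $\tilde W\to0$ in $L^1_y$ as $t\to0$. After Fourier transformation in $y$ we therefore have
$$p\tilde W(t)=\int_0^te^{-3(t-s)\eta^2/p}\,\tilde\nu(s)\,ds.$$
Continue this identity to ${\rm Re}\,p>0$ and let $p\to i\xi$. ∎

## 3. Nonlinear case

### 3.1 Existence and notations

**Proposition 3.1.** *Problem (1.1) has a unique solution in $C([0,\infty);H^\infty)$, and $\iint u^2=M$. Every $w=\Gamma^\alpha u$ lies in the same space and satisfies*
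$$w=Sw_0+\partial_xDF,\qquad w_0\in\mathcal S,\tag{3.1}$$
*where $F$ is a linear combination of functions $\Gamma^\beta u$ and of products of two of them.*

*Proof.* Let $H^{s,0}=\{\phi:\langle\xi\rangle^s\hat\phi\in L^2\}$ and $E^s=\{\phi\in H^{s,0}:\partial_x^{-1}\phi_y\in H^{s-1,0}\}$. We use the following special case of [5, Theorems 1.1 and 1.3].

> Let $s\ge1$ and $\psi\in C([0,\infty);H^\infty)$. Suppose that $(\psi_t-6\psi\psi_x+\psi_{xxx})_x-3\psi_{yy}=g_x$ with $g\in C([0,\infty);E^s)$. Then KPI has a solution $\psi+v$ with $v\in C([0,\infty);E^s)$ and $v(0)=0$. Solutions of KPI are unique in $L^\infty_{\rm loc}H^{s,0}$.

Take for $\psi$ the solution of $(\psi_t+\psi_{xxx})_x=3\psi_{yy}$ with data $u_0$. Then $g=-3(\psi^2)_x$ is continuous in every $E^s$. We obtain a global solution with $u,u_y\in L^\infty_{\rm loc}H^{s,0}$ for all $s$. In particular every $\partial_x^ju$ is bounded for $t\leq T$.

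The classical energy method gives a local $H^\infty$ solution, which continues while $\nabla u$ stays bounded. By uniqueness it coincides with the global one. It satisfies
$$\frac d{dt}\|u_{yy}\|_{H^{1,0}}\lesssim\|u_{yy}\|_{H^{1,0}}+\|u_y\|_\infty\|u_y\|_{H^{2,0}},\qquad\|u_y\|_\infty\lesssim\|u_y\|_{H^{1,0}}+\|u_{yy}\|_{H^{1,0}}.$$
By Gronwall's inequality $u_y$ stays bounded, so the $H^\infty$ solution is global. Conservation of the $L^2$ norm follows from the basic energy identity.

We now use induction on the number $n$ of factors $K,Z,L$ in $w$. Let $\Phi_h$ be the flow of one more such field. The quotient $z=(w\circ\Phi_h-w)/h$ solves
$$\Box z=\partial_x^2(a_hz-z_{xx}+F_h),$$
with $a_h=3(u+u\circ\Phi_h)$ if $n=0$, and $a_h=6u$ otherwise. The only difference quotients in $F_h$ are those of scaling constants and of functions with fewer than $n$ factors. Hence $a_h$, $F_h$ and $z(0)$ are bounded in $H^\infty$ uniformly in small $h$. The linear energy estimate bounds $z$ in $H^\infty$, and we let $h\to0$. Formula (3.1), and with it continuity in time, follows from (2.1) and (2.2). ∎

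Let $\mathcal A$ be the algebra, without unit, generated by all $\Gamma^\alpha u$. We use two more bounded weights,
$$\tau=t+\langle x\rangle^{-1},\qquad\kappa=\frac{\max(1,\sigma)}{\max(1,\rho)}.$$
For a positive weight $\omega$ we write $g\prec\omega$ if
$$|K^aZ^b\partial_y^kg|\lesssim\omega\,\langle\sigma\rangle^{\epsilon-k}\langle d\rangle^{-m}\qquad\text{for all }a,b,k,m\text{ and all }\epsilon>0.$$
This relation obeys three rules.

* **(R1)** It is multiplicative and is preserved by $K$, $Z$, $\partial_y$. Two bounds for the same function imply any weighted geometric mean of them.
* **(R2)** Since $\langle y\rangle\lesssim\langle\sigma\rangle/\kappa$, each application of $Y$, of $A=(Z-Y)/2$ or of $B=K+A$ costs at most a factor $\kappa^{-1}$.
* **(R3)** Let $\omega$ be a product of powers of $\langle x\rangle,\langle\sigma\rangle,\tau,\kappa$. If $g\prec1$ and $|g|\lesssim\omega\langle\sigma\rangle^\epsilon$ for all $\epsilon>0$, then $g\prec\omega^\theta$ for $0<\theta<1$.

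To prove (R3), apply Lemma A.1 to
$$(\alpha,\beta,\gamma)\mapsto g\big(e^{-\alpha}t,\ e^{\alpha+2\beta}x,\ e^\beta(y+\gamma\langle\sigma\rangle/2)\big)$$
on $[0,1]^3$. All the weights change only by bounded factors on this cube. The rules also hold within the region $\Sigma=\{\rho\ge1,\ y\ge0\}$, since these displacements do not leave it.

### 3.2 Pointwise bounds

**Proposition 3.2.** *For $g\in\mathcal A$ and all $j,m$:*

*i) $\langle d\rangle^mg\in\mathcal B\cap L^\infty$ and $|g|\lesssim\langle x\rangle^{-1/2}$;*

*ii) $|\partial_x^jg|\lesssim\tau^j$ and $|\partial_t^jg|\lesssim\langle x\rangle^j\langle d\rangle^{-m}$;*

*iii) $g\prec1$.*

*Proof.* By the Leibniz rule it suffices, at each step, to treat $w=\Gamma^\alpha u$.

i) Suppose $\langle d\rangle^m\mathcal A\subset\mathcal B$, which is true for $m=0$. As $\langle d\rangle\lesssim R$, Proposition 2.1 ii) gives $\langle d\rangle^{m+1}F_x\in\mathcal B$. Then (3.1) and Proposition 2.1 i) give $\langle d\rangle^{m+1}w\in\mathcal B$. The pointwise bounds follow from Proposition 2.1 ii).

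ii) The operator $x^j\partial_x^j$ is a polynomial of degree $j$ in $Z-Y$, and $|y|\le\rho+d$. So i) gives $|\partial_x^jw|\lesssim(\langle\rho\rangle/\langle x\rangle)^j\lesssim\tau^j$.

By i) we may also integrate $\Box w=F_{xx}$ from $x=-\infty$:
$$w_t=3\int_{-\infty}^xw_{yy}\,dx'+F_x.\tag{3.2}$$
The weight $d$ is nonincreasing in $x$, and $d\geq\sqrt{x_-}$. The bound on $\partial_t^jw$ therefore follows by induction on $j$.

iii) Where $\sigma\le1$ we have $\langle\sigma\rangle\lesssim\langle d\rangle$, and i) suffices. Let $\sigma\ge1$. Multiplied by $4xt$, the equation $\Box w=F_{xx}$ reads
$$(y^2-\rho^2)w_{yy}+Y(1-2Z-2K)w+Z(Z+2K)w=12t^2\rho^{-2}(Z-Y)(Z-Y-2)F.\tag{3.3}$$
Suppose that $|\partial_y^jw|\lesssim\sigma^{1-j}$ for $j\le k$ and all $w=\Gamma^\alpha u$. This is true for $k=1$. Every at most quadratic expression $F'$ in such functions then obeys $|\partial_y^jF'|\lesssim\sigma^{2-j}$ for $j\le k$. Also $|\partial_y^{k+1}F'|\lesssim\sigma^{2-k}$, because $F'_y$ is of the same kind. Applying $\partial_y^{k-1}$ to (3.3) gives
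$$\rho\sigma|\partial_y^{k+1}w|\lesssim\rho\sigma^{1-k}+\sigma^{2-k}+\rho^{-2}\sigma^{3-k}\lesssim\rho\sigma^{1-k}.$$
So the supposition holds for all $k$. Since $w$ is bounded, Lemma A.1 on $y$-intervals of length $\sigma/2$ improves it to $|\partial_y^kw|\lesssim\sigma^{\epsilon-k}$. ∎

This proves point 1 of the Theorem. It also shows that $u$ is smooth on $t\geq0$.

We call a nonzero polynomial *admissible* if its roots lie in $\frac12\mathbb Z$. Given a vector field $V$ and a linear space $\mathcal R$, we say that $g$ is *$V$-finite modulo $\mathcal R$* if there is an admissible $p$ such that $V^ap(V)g\in\mathcal R$ for all $a\ge0$. Such functions form a linear space.

When $\mathcal R=\{h:h\prec\omega\}$ we say "modulo $\omega$". For the fields used below, Lemma A.2 shows that the functions $g\prec1$ which are $V$-finite modulo $\omega$ form an algebra.

We shall repeatedly use the polynomial $b_n(s)=(s+1)\cdots(s+n)$. For any variable $z$,
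$$b_n(z\partial_z)g=\partial_z^n(z^ng).\tag{3.4}$$

### 3.3 Behaviour near $t=0$

**Proposition 3.3.** *The solution $u$ is $K$-finite modulo $\tau^m$ for every $m$.*

*Proof.* Let $\mathcal X^n$ consist of the finite sums of terms $t^i\partial_x^jg$ with $g\in\mathcal B$ and $i+j\ge n$. We first note that
$$g\in\mathcal A\cap\mathcal X^n\quad\Longrightarrow\quad|g|\lesssim\tau^{n+1/3}.\tag{3.5}$$
Indeed, at fixed $t$ rescale a rectangle of sides $1/(2\tau)$ and $1$ to the unit square. By Proposition 3.2 ii) all derivatives of $g$ are then bounded. Also $g$ is a sum of derivatives of functions of $L^2$ norm $O(\tau^{n+1/2})$. Lemma A.1 gives (3.5).

By (3.5) and (R3), it is enough to show that $u$ is $K$-finite modulo every $\mathcal X^n$. This is true for $n=0$. Assume it for some $n$.

By Lemma A.2, (3.5) and Proposition 3.2 i), there is an admissible $q$ for which $g=q(K)(u^2)$ satisfies
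$$K^ag\in\tau^n\mathcal B\quad\text{for all }a,\qquad|g|\lesssim\tau^{n+1/3}\langle x\rangle^{-1/2}.$$
Let $\chi\in C_0^\infty(-2,2)$ equal $1$ on $[-1,1]$, and put $h=\chi(xt)g$. Multiplication by $\chi(xt)$ commutes with $K$. Since $\tau\le2t$ where $|x|t\ge1$, we have $K^a(g-h)\in t^n\mathcal B$.

On the support of $h$ we have $\tau\lesssim\langle x\rangle^{-1}$ and $\langle y\rangle\lesssim\langle d\rangle$. By (R3), every $h'=A^aB^bh$ is therefore $O(\langle x\rangle^{-n-3/4}\langle y\rangle^{-2})$. Hence
$$b_n(A)h'=\partial_x^n(x^nh')\in\mathcal X^n.$$

The function $B(B-1)\cdots(B-m+1)h'=t^m\partial_t^mh'$ obeys the same bound as $h'$. By Proposition 3.2 ii) it is also $O(t^m\langle x\rangle^m)$. For large $m$ a geometric mean of the two bounds is $O(t^n\langle x\rangle^{-2/3}\langle y\rangle^{-1})$. So this function lies in $\mathcal X^n$ as well.

Lemma A.2 with $K=B-A$ now shows that $h$ is $K$-finite modulo $\mathcal X^n$. The same then holds for $u^2$ and for $f$. Finally,
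$$\partial_xD\mathcal X^n\subset\mathcal X^{n+2},\qquad b_{n+2}(-K)Su_0=\partial_x^{n+2}S(x^{n+2}u_0).$$
By (2.1) and (2.2), $u$ is $K$-finite modulo $\mathcal X^{n+2}$. ∎

### 3.4 Expansion along the parabola

We work in $\Sigma$; the side $y\le0$ follows by reflection. Use the coordinates $(t,\rho,\sigma)$, and put $N=\rho\partial_\rho$ and $P=K+N$. In these coordinates
$$K=t\partial_t,\qquad Z=N+\sigma\partial_\sigma,\qquad\partial_y=-\partial_\sigma,\qquad\partial_x=6t\rho^{-1}(\partial_\sigma+\rho^{-1}N),$$
$$\tfrac13\Box=\rho^{-1}(2P+1)\partial_\sigma+\rho^{-2}N(N+2K).$$
The relation $\prec$ is preserved by $N$ and by $\sigma\partial_\sigma$.

**Proposition 3.4.** *In $\Sigma$, the solution $u$ is $N$-finite modulo $\kappa^m$ for every $m$.*

*Proof.* Let $\mathcal C_m$ be the algebra of functions $g\prec1$ on $\Sigma$ that are $P$-finite modulo $\kappa^m$. It is preserved by $K$, $N$, $\partial_\sigma$, and by multiplication by $t$ or $\rho^{-1}$. It is therefore preserved by $\partial_x$ and $\rho^2\partial_x^2$.

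The operator $Ig=\rho^{-1}\int_{-\infty}^\sigma g\,d\sigma'$ turns $g\prec\kappa^m$ into $Ig\prec\kappa^{m+1}$, and $PI=I(P-1)$. So $I\mathcal C_m\subset\mathcal C_{m+1}$. Integrating (1.5) in $\sigma$ gives
$$(2P+1)u=I\big[\tfrac13\rho^2\partial_x^2f-N(N+2K)u\big].$$
Starting from $u\in\mathcal C_0$, we obtain $u\in\mathcal C_m$ for all $m$.

Fix $m$ and an admissible $p$ with $p(P)u\prec\kappa^{m+1}$. In $\Sigma$ we have $\tau\lesssim t$. So for any $m'$, Proposition 3.3 gives an admissible $q$ with $w=q(K)u\prec t^{m'}$. Moreover $p(P)w\prec\kappa^{m+1}$.

The integral curve $s\mapsto(st,s\rho,\sigma)$ of $P$ stays in $\Sigma$ for $\kappa\le s\le1$. Along it $\kappa$ becomes $\kappa/s$. Variation of constants for the operator $p(s\partial_s)$ on $[s_0,1]$ gives
$$|w|\lesssim\langle\sigma\rangle^\epsilon s_0^{-\Lambda}\big(s_0^{m'}+(\kappa/s_0)^{m+1}\big),$$
where $\Lambda\ge0$ depends only on $p$.

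Choose $s_0=\kappa^{1/(2\Lambda+2m+2)}$, and then $m'$ large. We get $|w|\lesssim\langle\sigma\rangle^\epsilon\kappa^{m+1/2}$, so $w\prec\kappa^m$ by (R3). Thus $u$ is both $P$-finite and $K$-finite modulo $\kappa^m$. Lemma A.2 with $N=P-K$ completes the proof. ∎

For bounded $\sigma$, Lemma A.3 now gives a complete expansion in powers of $\rho^{-1/2}$ and $\ln\rho$. Its leading term is identified in §3.6.

### 3.5 Expansion inside the parabola

**Proposition 3.5.** *The solution $u$ is $Z$-finite modulo $\langle\sigma\rangle^{-m}$ for every $m$.*

*Proof.* Here $L^2$ means $L^2([0,T]\times\mathbb R^2)$, and all functions are extended by zero to $t<0$. Let $\mathcal W^n$ consist of the finite sums of distributions
$$\partial_x^i(\partial_x\partial_t)^j\partial_y^kg,\qquad g\in L^2,\qquad2i+2j+k\ge n,$$
on $\{t<T\}$.

*Step 1.* We show that
$$g\in\mathcal A\cap\mathcal W^n\quad\Longrightarrow\quad|g|\lesssim\langle\sigma\rangle^{-n-4/3}.\tag{3.6}$$
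Only points with $\sigma\ge1$ need attention. Take a box in $\{t\leq T\}$ with a corner at such a point and sides $c\kappa t$, $c\kappa x$, $c\sigma$, where $c$ is small. Its volume is comparable to $\sigma^3$, and $\sigma$ changes on it by a bounded factor.

Rescale the box to the unit cube. Then $\partial_x$ and $\partial_x\partial_t$ acquire factors $O(\sigma^{-2})$, and $\partial_y$ acquires a factor $O(\sigma^{-1})$. So $g$ becomes a sum of derivatives of functions of $L^2$ norm $O(\sigma^{-n-3/2})$. By (R2), all derivatives of the rescaled $g$ are $O(\sigma)$. Lemma A.1 gives (3.6).

By (3.6) and (R3), it is enough to prove that $u$ is $Z$-finite modulo $\mathcal W^n$ for every even $n$. This is true for $n=0$. Assume it for $n=2l$.

*Step 2.* By Lemma A.2 and (3.6), there is an admissible $p_1$ for which $g=p_1(Z)(u^2)$ satisfies
$$|g|\lesssim\langle x\rangle^{-1/2}\min\big(\langle x\rangle^{-1/2},\langle\sigma\rangle^{-n-4/3}\big).$$
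Put $\omega=\langle x\rangle^{-1/2-\beta}\langle\sigma\rangle^{-n-1}$ with $\beta>0$ small. Note that $\langle\sigma\rangle^{n+\epsilon}\omega\in L^2$ for $\epsilon<1/2$.

By (R3), $g\prec\omega^\gamma$ for some $\gamma>1$. By Proposition 3.3, $g$ is $K$-finite modulo every power of $\tau$. Taking a geometric mean and decreasing $\gamma>1$, we find an admissible $q$ such that
$$g\prec\omega^\gamma,\qquad q(K)g\prec\tau^l\omega^\gamma.\tag{3.7}$$

*Step 3.* Apply Lemma A.2 first to $A=B-K$ and then to $Z=Y+2A$. This gives an admissible $p_2$ with
$$p_2(Z)=b_n(Y)c_1+b_l(A)b_l(B)c_2+b_l(A)q(K)c_3.$$
The $c_i$ are polynomials in the commuting fields $A,B,Y$; let $n_1$ bound their degrees.

Suppose that $h$ is smooth on $t\ge0$ and
$$h\prec\kappa^{n+n_1}\omega,\qquad q(K)h\prec\kappa^{n+n_1}\tau^l\omega.\tag{3.8}$$
By (3.4),
$$p_2(Z)h=\partial_y^n(y^nc_1h)+(\partial_x\partial_t)^l\big((xt)^lc_2h\big)+\partial_x^l\big(x^lc_3q(K)h\big).$$
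The factor $t^l$ ensures that no boundary term arises at $t=0$. Each of $|y|$, $\sqrt{|x|t}$ and $\sqrt{|x|\tau}$ is $\lesssim\langle\sigma\rangle\langle d\rangle/\kappa$. By (R2), the three differentiated functions are therefore $O(\langle\sigma\rangle^{n+\epsilon}\omega)$, and so lie in $L^2$. The same applies with $Z^ah$ in place of $h$. Thus every such $h$ is $Z$-finite modulo $\mathcal W^n$.

*Step 4.* Let $\chi$ be smooth, equal to $0$ below $1/4$ and to $1$ above $1/2$. Put
$$g_\pm=\chi(\pm y/\rho)\,\chi(\rho/4)\,g,\qquad g_0=g-g_+-g_-.$$
The cutoffs commute with $K$, and all three pieces satisfy (3.7). On the support of $g_0$ we have $\kappa\ge1/2$, so $g_0$ satisfies (3.8).

The piece $g_+$ is supported in $\Sigma$ and equals $g$ there when $\kappa<1/2$. By Proposition 3.4, for any $m$ there is an admissible $r$ with $r(N)g_+\prec\kappa^m$. Lemma A.2 with $Z=N+\sigma\partial_\sigma$ gives an admissible $p_3$ with
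$$p_3(Z)g_+=\partial_\sigma^n(\sigma^nc_4g_+)+c_5\,r(N)g_+,$$
where $c_4,c_5$ are polynomials in $N$ and $\sigma\partial_\sigma$.

The first term and its $Z$-derivatives lie in $\partial_y^nL^2$. The second term satisfies (3.7) and is $\prec\kappa^m$. Since $\gamma>1$, rule (R1) gives (3.8) for it once $m$ is large. The choice of $m$ is made after that of $q$ and $n_1$. The piece $g_-$ is treated in the same way. Hence $u^2$, and with it $f$, is $Z$-finite modulo $\mathcal W^n$.

*Step 5.* The operator $D$ is a causal convolution that is bounded on $L^2$. It commutes with $\partial_t,\partial_x,\partial_y$, so $\partial_xD\mathcal W^n\subset\mathcal W^{n+2}$.

By Lemma A.2 and (3.4), $u_0$ is $Z$-finite modulo $\partial_x^{n+2}\mathcal S+\partial_y^{n+2}\mathcal S$. Now (2.1) and (2.2) show that $u$ is $Z$-finite modulo $\mathcal W^{n+2}$. ∎

Write $g_\lambda(t,x,y)=g(t,\lambda^2x,\lambda y)$. On a compact subset of $\{t>0,\ Q>0\}$ the scaled value of $\sigma$ is comparable to $\lambda$. The fields $K,Z,\partial_y$ span the tangent space there. So for every $m$ there is an admissible $p$ with $p(\lambda\partial_\lambda)u_\lambda=O(\lambda^{-m})$, together with all derivatives.

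Lemma A.3 yields a complete expansion of $u_\lambda$ in powers of $\lambda^{-1/2}$ and $\ln\lambda$. Taylor expansion in the last argument of
$$u(t,x,y)=u_{\sqrt x}\big(t,1,y/\sqrt x\big)\tag{3.9}$$
then gives the complete expansion at bounded $y$.

### 3.6 The first coefficients

**Proposition 3.6.** *One has $R(u-U)\in\mathcal B$. For bounded $\sigma$ and $x\ge2$ one has $u-U=O(1/x)$.*

*Proof.* Choose $\phi\in C_0^\infty(-1,1)$ with integral $1$. Then $u_0=\phi(x)\mu(y)+\partial_xg_0$ with $g_0\in\mathcal S$, and (2.1) becomes
$$u=\phi\mu+\phi*_xU+g_x,\qquad g=Sg_0+Df.$$
By (2.2), all $\Gamma^\alpha g$ lie in $\mathcal B$. Proposition 2.1 ii) gives $Rg_x\in\mathcal B$. It also gives $2xg_x=Zg-yg_y=O(1)$ for bounded $\sigma$.

By Proposition 2.2 i), the difference $\phi*_xU-U$ is $O(\langle x\rangle^{-5/4}\langle\sigma\rangle^{-3/2}\langle d\rangle^{-m})$. Since $R\lesssim\langle x\rangle^{1/2}\langle d\rangle$, it satisfies both assertions too. ∎

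Together with Proposition 2.2 ii), this completes point 2 of the Theorem.

**Proposition 3.7.** *As $\lambda\to\infty$, the parts of $\lambda^3(u^2)_\lambda$ that are even and odd in $y$ have Fourier transforms*
$$M+\lambda^{-1}\hat\nu+o(\lambda^{-3/2})\qquad\text{and}\qquad O(\lambda^{-1}\ln\lambda)$$
*respectively, for almost every $t$. Divided by the indicated rates, the remainders are $O(1+|\xi|+\eta^2)$ uniformly in $t$ and $\lambda\geq2$.*

*Proof.* We suppress the factor $1+|\xi|+\eta^2$. By Propositions 2.2 i) and 3.6, on the set $\{2^j\le R<2^{j+1}\}$,
$$\|U\|_2\lesssim2^{-j/2},\qquad\|u-U\|_2=2^{-j}e_j(t),$$
where $e_j(t)$ is uniformly bounded and tends to zero as $j\to\infty$. The odd part is thus $\lesssim\iint\min(1,R/\lambda)\,u^2\lesssim\lambda^{-1}\ln\lambda$.

The even part equals
$$M+\iint\big[e^{-ix\xi/\lambda^2}\cos(y\eta/\lambda)-1\big]u^2\,dx\,dy,$$
and the bracket is $O(\min(1,R^2/\lambda^2))$. We make three replacements in the integral.

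First replace $u^2$ by $U^2$. The error is at most a constant times
$$\sum_j\min(1,4^j\lambda^{-2})\,2^{-3j/2}e_j(t)=o(\lambda^{-3/2}).$$

Next replace $y$ by $\rho$ in the cosine. This changes the bracket by $O\big(|\sigma|\lambda^{-1}\min(1,R/\lambda)\big)$. By Proposition 2.2 i) the error is $O(\lambda^{-2}\ln\lambda)$.

Finally replace $\int U^2dy$ by its main term in Proposition 2.2 iii). The error is at most a constant times
$$\int_0^\infty\min(1,x/\lambda^2)\min(x^{-3/2},x^{-2})\,dx=O(\lambda^{-2}\ln\lambda).$$

After rescaling $x$, what remains is
$$\frac1\lambda\,\frac{\sqrt{3t}\,\mathcal E}{2\pi}\int_0^\infty\frac{e^{-ix\xi}\cos(\sqrt{12tx}\,\eta)-1}{x^{3/2}}\,dx.$$
The substitution $x=y^2/12t$ and (2.3) identify this with $\lambda^{-1}\hat\nu$. ∎

Scaling (2.1) gives
$$u_\lambda=S(u_0)_\lambda+3\lambda^{-2}\partial_xD(u^2)_\lambda-\lambda^{-6}\partial_x^3Du_\lambda.$$
We expand the three terms as distributions. For the first we use the Taylor series of $\hat u_0$, writing $m_{ik}=\iint x^iy^ku_0$. For the second we use Propositions 3.7 and 2.3 and dominated convergence. The third is $O(\lambda^{-15/2})$, because $\|u_\lambda\|_2=O(\lambda^{-3/2})$. In $\{Q>0\}$ we obtain
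$$\begin{aligned}u_\lambda={}&\lambda^{-3}m_{00}G_x-\lambda^{-4}m_{01}G_{xy}+\lambda^{-5}\Big(\frac{m_{02}}2G_{xyy}-m_{10}G_{xx}+\frac M{2\pi}\,\partial_x^2\frac{\sqrt Q}x\Big)\\&+\lambda^{-6}\,\frac{3\mathcal E}{2\pi}\,\frac{y^2-2tx}{x^4}+r_\lambda.\end{aligned}\tag{3.10}$$
The even part of $r_\lambda$ is $o(\lambda^{-13/2})$ and its odd part is $O(\lambda^{-6}\ln\lambda)$.

The coefficients of an asymptotic expansion are unique, so (3.10) gives the first terms of the smooth expansion of §3.5. This proves point 3.

That expansion contains only half-integer powers of $\lambda$, multiplied by powers of $\ln\lambda$. Hence, in $C^\infty$, the even part of $r_\lambda$ is $O(\lambda^{-7+\epsilon})$ and the odd part is $O(\lambda^{-6}\ln\lambda)$. In (3.9) the odd part gains a factor $y/\sqrt x$. So $r_\lambda$ contributes $O(x^{-7/2+\epsilon})$. Expanding the explicit terms of (3.10), with $G_x=-6t\,Q^{-3/2}/\pi$, gives (1.4). The Theorem is proved.

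## 4. Concluding Remarks

1. If $\mu\not\equiv0$, the profile $F_3^\pm$ is a nonzero half-derivative of $\mu(\mp\sigma)$. The solution then decays only like $x^{-3/4}$ along the parabola. In particular $u(t)\notin L^p(\mathbb R^2)$ for $1\leq p\le4/3$ and $t\neq0$.

2. The linear tail contains only the powers $x^{-3/2-n}$, with $n$ an integer. The coefficient of $x^{-3}$ in (1.4) is strictly negative unless the constraint holds. For $u_0=a\,e^{-x^2-y^2}$ one has $\mathcal E=\pi a^2$, and the term is $-3a^2t/x^3$. The mechanism is analogous to Christodoulou's nonlinear memory [11], in which radiated energy acts as a new source.

3. Equation (3.2) with $w=u$ proves the evolution form of KPI given in [1] for data of any size. By reflection it also gives the jump $u_t|_{t=+0}-u_t|_{t=-0}=3\mu''(y)$.

4. The sign of $u_{xx}$ in (1.5) was used only for global existence. If $v$ solves KPII, then $-v(t,-x,y)$ solves (1.5) with that sign reversed. Global $H^\infty$ solutions of KPII exist by Bourgain's theorem [12]. The Theorem therefore holds for $-v(t,-x,y)$ as well.

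5. The proof allows logarithms and odd powers of $x^{-1/4}$ in the tail beyond the terms shown in (1.4). We have not decided whether they actually occur. Nor is any uniformity as $t\to\infty$ claimed.

## Appendix

**Lemma A.1.** *Let $g$ be smooth on a closed unit cube of dimension at most $3$, with $\|g\|_{C^j}\le C_jb$ for all $j$. Suppose that $g=\sum_{|\alpha|\le n}\partial^\alpha g_\alpha$ in the interior, with $\|g_\alpha\|_2\le a$. Then $\|g\|_{C^j}\lesssim a^\theta b^{1-\theta}$ for all $j$ and $0<\theta<1$.*

*Proof.* We may assume $a<b$. At a given point, average $g$ on a scale $h\le1/2$ against a smooth kernel supported inside the cube. Take the kernel with integral $1$ and with vanishing moments of orders $1,\dots,J-1$. This gives
$$\|g\|_{C^j}\lesssim ah^{-n-j-2}+bh^J.$$
Take $J$ large and optimize in $h$. ∎

**Lemma A.2.** *Let $p_1,p_2$ be admissible and let $k$ be an integer. There are an admissible $p$ and polynomials $c_1,c_2$ such that*
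$$p(z_1+kz_2)=c_1(z_1,z_2)p_1(z_1)+c_2(z_1,z_2)p_2(z_2).$$
*Commuting operators may be substituted for $z_1,z_2$. In particular, for a vector field $V$ and $k=1$, the function $p(V)(g_1g_2)$ is a linear combination of products $V^ap_1(V)g_1\cdot V^bg_2$ and $V^ag_1\cdot V^bp_2(V)g_2$.*

*Proof.* Take for $p$ the characteristic polynomial of multiplication by $z_1+kz_2$ on $\mathbb R[z_1,z_2]/(p_1(z_1),p_2(z_2))$. Its roots have the form $r_1+kr_2$ with $p_i(r_i)=0$. The identity is the Cayley–Hamilton theorem. The last assertion follows from the Leibniz rule. ∎

**Lemma A.3.** *Let $w(\lambda)$, $\lambda\geq1$, be smooth with values in a Banach space. Suppose that for each $m$ there is an admissible $p$ with $p(\lambda\partial_\lambda)w=O(\lambda^{-m})$. Then $w$ has a complete expansion $\sum_{j\ge j_0}\lambda^{-j/2}w_j(\ln\lambda)$, with polynomials $w_j$.*

*Proof.* Weaken the bound to $O(\lambda^{-m+1/4})$ and invert the factors $\lambda\partial_\lambda-r$ of $p$ one at a time. Integrate the remainder from infinity if $r>-m+\frac14$, and from $1$ otherwise. The remainder keeps its order. The other terms produced are powers $\lambda^r$ times polynomials in $\ln\lambda$. The expansions for different $m$ agree by uniqueness. ∎
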